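\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[breaklinks]{hyperref}

\newcommand{\tT}{\mathcal{T}}
\newcommand{\tS}{\mathcal{S}}
\newcommand{\dA}{\mathbf{A}}
\newcommand{\dB}{\mathbf{B}}
\newcommand{\dC}{\mathbf{C}}
\newcommand{\dE}{\mathbf{E}}
\newcommand{\dG}{\mathbf{G}}
\newcommand{\dK}{\mathbf{K}}
\newcommand{\dL}{\mathbf{L}}
\newcommand{\dP}{\mathbf{P}}
\newcommand{\dQ}{\mathbf{Q}}
\newcommand{\dX}{\mathbf{X}}
\newcommand{\dZ}{\mathbf{Z}}
\newcommand{\w}{\omega}
\newcommand{\ox}{\otimes}
\newcommand{\Def}[1]{\emph{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
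\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\title{Higher internal covers via torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03C40}

\begin{document}

\begin{abstract}
  We give a short proof of Kamensky's theorem that a definable
  \(2\)-groupoid is recovered from its \(2\)-internal cover. The proof
  identifies the morphisms between two interpretations with the torsors over
  one ordinary definable groupoid.
\end{abstract}

\maketitle

\section{Introduction}
Internality entered model theory through the work of Zil'ber (\cite{zilber})
and Poizat (\cite{poizat}), who attached a definable group of automorphisms
to an internal sort. Hrushovski (\cite{GGII}) showed that the invariant
living in the base theory is a definable \emph{groupoid}, and that adjoining
an object to such a groupoid produces an internal cover. Haykazyan and Moosa
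(\cite{HM}) made this correspondence functorial.

Kamensky (\cite{K}) took it one dimension up. Adjoining an object \(*\) to a
\(2\)-groupoid \(\dG\), definable in a theory \(\tT\), gives a theory
\(\tT_\dG\). For each object \(c\) of \(\dG\), this theory has a groupoid of
arrows from \(*\) to \(c\), and these groupoids form a local system on
\(\dG\). Suitable interpretations of \(\tT_\dG\) back in \(\tT\) are the
objects of a \(2\)-groupoid \(I^2\), whose morphisms are the definable
equivalences between the resulting local systems. His main theorem
(\cite[Theorem~3.3.9]{K}) asserts that \(\tT_\dG\) is a \(2\)-internal cover
of \(\tT\), and that \(I^2(M)\) is weakly equivalent to \(\dG(M)\) for each
model \(M\). Our purpose is to give a simpler proof.

The difficulty lies in the morphisms of \(I^2\). Each of them consists of an
equivalence for every vertex of \(\dG\) and an isomorphism for every edge,
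subject to an identity for every triangle. As \(\dG\) need not have a
definable composition, the equivalences need not be definable functors.
In~\cite{K} they are co-spans of groupoids, built from mapping spaces over
auxiliary contractible complexes and composed by pushouts. The isomorphisms
are then constructed, and the identities checked, by gluing simplices.

We avoid these constructions by going down a dimension. In topological terms,
the local system of an interpretation is the path fibration of a point in a
\(2\)-type. The fibre product of two path fibrations is the space of paths
between the two points, which is only a \(1\)-type. Its fundamental groupoid
\(\Pi\) is an ordinary definable groupoid, and we show in
Proposition~\ref{prp:torsors} that
\begin{center}
  \emph{a morphism of \(I^2\) is the same thing as a definable
  \(\Pi\)-torsor.}
\end{center}
The isomorphisms along edges are the action of \(\Pi\), and the identities
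along triangles say that it is an action. Thus, to construct a morphism it is
enough to name an object of \(\Pi\), and to compare two maps between
morphisms it is enough to evaluate them on one element. The theorem,
restated as Theorem~\ref{thm:main}, follows from these two principles.

One clause of the statement needs care. The definition of a \(2\)-internal
cover includes the stable embeddedness of \(\tT\), which the original proof
does not address. The theory \(\tT_\dG\) is in general incomplete, and this
condition can fail in some of its models (Example~\ref{exa:unstable}). We
prove it in every completion determined by an interpretation over \(\tT\);
no other completion occurs in \(I^2\). Alternatively, one can add axioms that
enforce it in all models, and the theorem then holds verbatim
(Remark~\ref{rmk:robust}). The weak equivalence needs no such proviso.

Several ingredients are borrowed. Evaluation at an identity arrow is the idea
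of the Yoneda lemma, and is also central to Kamensky's argument. The
fibrations we use are the \(2\)-torsors of Duskin and Glenn (\cite{glenn}).
They were related to actions of \(2\)-groupoids by Bakovi\'c (\cite{bakovic})
and by Li (\cite{li}), who, like us, works with bi-torsors in place of
functors. A general Yoneda lemma internal to an \(\infty\)-topos is due to
Martini (\cite{martini}). We use none of these results, and take only
definitions from~\cite{K}. Besides elementary facts on Kan complexes, we
quote one theorem of Duskin, which ensures that \(I^2\) is a \(2\)-groupoid.

\subsection{Structure of the paper}
Section~\ref{sec:1d} recalls torsors, and translates bi-interpretations of
internal covers into bi-torsors. In Section~\ref{sec:2d} we describe the
morphisms between local systems as torsors, recall the definitions of
\(\tT_\dG\) and \(I^2\), and deduce the theorem.

\subsection{Conventions and terminology}
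As in~\cite{K}, the theory \(\tT\) eliminates quantifiers and imaginaries,
and \(\tT_A\) is its expansion by constants for \(A\). Imaginary sorts are
tacitly added to all other theories. When working in a model, we identify
definable sets with their points in that model, and \Def{definable} allows
parameters from it. An interpretation \(x\) of an expansion \(\tT^*\) of
\(\tT\) is \Def{over \(\tT\)} if it is the identity on \(\tT\), and likewise
for isomorphisms between interpretations. If \(x\) takes values in \(\tT_M\)
for a model \(M\), we write \(x(M)\) for the resulting model of \(\tT^*\).

Arrows in a groupoid are multiplied from left to right. If \(s\) is a simplex
and \(i_0\le\dots\le i_k\), then \(s_{i_0\dots i_k}\) is the (possibly
degenerate) simplex spanned by the listed vertices of \(s\). The degenerate
edge at \(a\) is \(1_a\). A triangle \(\sigma\) \Def{has edges \(f,g,h\)} if
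\(\sigma_{01}=f\), \(\sigma_{12}=g\) and \(\sigma_{02}=h\). Numbered
references to~\cite{K} follow the arXiv version.

\section{The one-dimensional theory}\label{sec:1d}
Throughout this section we work in a fixed structure, with elementary diagram
\(\tS\).

\subsection{Torsors and bi-torsors}\label{ss:torsors}
Let \(\dA\) be a definable groupoid. A right \Def{\(\dA\)-set} \(\dK\) is a
family of sets \(\dK(a)\), indexed by the objects, with a unital and
associative action \(\dK(a)\times\dA(a,a')\to\dK(a')\). Elements of
\(\dK(a)\) are said to lie \Def{over \(a\)}. We call \(\dK\) a \Def{torsor}
if it has an element, and for any two elements \(k,l\) exactly one arrow
\(\alpha\) satisfies \(k\alpha=l\). Equivalently, \(\dK\) is isomorphic to
\(\dA(a,-)\) for some \(a\). Hence, given an equivalence \(\dA'\to\dA\), an
\(\dA\)-set is a torsor if and only if its restriction to \(\dA'\) is one.
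Left torsors are defined symmetrically.

\begin{lemma}\label{lem:rigid}
  Let \(\dK,\dL\) be definable \(\dA\)-torsors, \(k\in\dK(a)\) and
  \(l\in\dL(a)\). Exactly one equivariant map \(\dK\to\dL\) takes \(k\) to
  \(l\), and it is a definable isomorphism.
\end{lemma}
\begin{proof}
  It is the map \(k\alpha\mapsto l\alpha\).
\end{proof}

An \Def{\((\dA,\dB)\)-bi-torsor} is a family \(\dK(a,b)\) with commuting
actions of \(\dA\) on the left and \(\dB\) on the right, such that every
\(\dK(-,b)\) and every \(\dK(a,-)\) is a torsor. By the lemma, equivariant
maps of bi-torsors are isomorphisms. If \(\dL\) is a \((\dB,\dC)\)-bi-torsor,
we put
\[
  (\dK\ox\dL)(a,c)=\Bigl(\coprod_b\dK(a,b)\times\dL(b,c)\Bigr)\Big/
  \bigl((k\beta,l)\sim(k,\beta l)\bigr).
\]
This is definable when \(\dK\) and \(\dL\) are. Since an element of a torsor
trivialises it, for fixed \(k\in\dK(a,b)\), respectively \(l\in\dL(b,c)\),
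the maps
\begin{equation}\label{eq:cancel}
  k\ox-:\dL(b,c)\to(\dK\ox\dL)(a,c),\qquad
  -\ox l:\dK(a,b)\to(\dK\ox\dL)(a,c)
\end{equation}
are bijections. In particular, \(\dK\ox\dL\) is a bi-torsor. The groupoids
themselves are the units for \(\ox\), and we suppress the evident
associativity isomorphisms.

\subsection{Internal covers and bi-interpretations}
The \Def{internal cover} \(\tS_\dA\) associated with \(\dA\) is the expansion
of \(\tS\) by a new sort \(\dQ_\dA\), with axioms saying that it is a left
\(\dA\)-torsor. Its elements are thought of as the arrows to a new object.
The following is a form of Hrushovski's correspondence
(cf.~\cite{GGII,HM} and~\cite[\S2]{K}). We include a proof, since our
groupoids need not be connected.

\begin{prop}\label{prp:dictionary}
  Interpreting \(\dQ_\dA\) as \(\dK\ox\dQ_\dB\) gives an equivalence from the
  groupoid of definable \((\dA,\dB)\)-bi-torsors \(\dK\) to the groupoid of
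  bi-interpretations \(\tS_\dA\to\tS_\dB\) over \(\tS\). It takes \(\ox\) to
  composition, and is uniform in definable families.
\end{prop}
\begin{proof}
  An interpretation \(\tS_\dA\to\tS_\dB\) over \(\tS\) is a left
  \(\dA\)-torsor \(\dZ\) definable in \(\tS_\dB\). Let \(\dK(-,b)\) be the
  value of \(\dZ\) in the model where \(\dQ_\dB=\dB(-,b)\). Arrows of \(\dB\)
  give isomorphisms between these models, so \(\dK\) is a definable family of
  left \(\dA\)-torsors with a commuting right action of \(\dB\). In any model
  of \(\tS_\dB\), an element \(q\in\dQ_\dB(b)\) defines an isomorphism
  \(\dB(-,b)\to\dQ_\dB\), and so an isomorphism \(q_*:\dK(-,b)\to\dZ\). Then
  \(k\ox q\mapsto q_*(k)\) is an isomorphism \(\dK\ox\dQ_\dB\to\dZ\),
  definable without new parameters. Conversely,
  \(\dK\ox\dB(-,b)\cong\dK(-,b)\). Both isomorphisms are natural and uniform,
  so interpretations are equivalent to such families \(\dK\), and composition
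  corresponds to \(\ox\).

  It remains to see that \(\dK\) is invertible precisely when it is a
  bi-torsor. A bi-torsor is inverted by exchanging its two sides. If \(\dK\)
  is invertible, then \(b\mapsto\dK(-,b)\) is an equivalence from \(\dB\) to
  the groupoid of left \(\dA\)-torsors. Since
  \(\dK(a,b)=\Hom(\dA(-,a),\dK(-,b))\), each \(\dK(a,-)\) is then a torsor.
\end{proof}

\section{The two-dimensional theory}\label{sec:2d}

\subsection{Higher groupoids and principal fibrations}
A \Def{\(2\)-groupoid} is a Kan complex in which horns of dimension at least
\(3\) have unique fillers. It is determined by its simplices of dimension at
most \(3\), and is \Def{definable} if its sets of simplices and its structure
maps are. Until~\S\ref{ss:cover}, we fix a structure and a \(2\)-groupoid
\(\dG\) definable in it.

\begin{defn}
  A \Def{principal fibration} is a definable map \(p:\dE\to\dG\) of
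  simplicial sets such that:
  \begin{enumerate}
    \item[(P1)] \(p\) is a Kan fibration, and the lifts are unique for horns
      of dimension at least \(2\).
    \item[(P2)] \(\dE\) is non-empty, there is an edge from any vertex to any
      vertex, and every boundary of a triangle in \(\dE\) has a unique
      filler.
  \end{enumerate}
\end{defn}

\begin{lemma}\label{lem:cone}
  Let \(\dX\) be a definable \(2\)-groupoid containing \(\dG\) as a full
  subcomplex, and let \(v\) be a vertex of \(\dX\) with an edge to some
  vertex of \(\dG\). Then
  \[
    \dE_n=\{s\in\dX_{n+1}\mid s_0=v,\ s_{1\dots n+1}\in\dG_n\},\qquad
    p(s)=s_{1\dots n+1},
  \]
  with the structure maps that keep the initial vertex, is a principal
  fibration.
\end{lemma}
\begin{proof}
  A horn \(\Lambda^n_i\) in \(\dE\), together with a filler of its image in
  \(\dG\), is a horn \(\Lambda^{n+1}_{i+1}\) in \(\dX\). This gives (P1). For
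  \(n\ge1\), the boundary of an \(n\)-simplex in \(\dE\) is a horn
  \(\Lambda^{n+1}_0\) in \(\dX\), whose fillers lie in \(\dE_n\) by fullness.
  The cases \(n=1,2\) give (P2).
\end{proof}

We call this the \Def{path fibration} of \(v\). When \(\dX=\dG\) and \(v=a\),
we denote it by \(\dE^a\). Its vertices are the edges of \(\dG\) starting at
\(a\). A triangle with initial vertex \(a\) and edges \(f,g,h\) is an edge of
\(\dE^a\) from \(f\) to \(h\), lying over \(g\).

\subsubsection{The local system of a fibration}\label{sss:local}
Let \(\dE\) be a principal fibration, and \(\sigma\) a triangle of \(\dG\)
with edges \(f,g,h\). By (P1), consecutive edges \(\alpha,\beta\) over
\(f,g\) span a unique triangle over \(\sigma\). We denote its third edge by
\(\alpha\beta\), leaving \(\sigma\) implicit. Filling the other two horns
shows that division on either side is possible and unique. Over a tetrahedron
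of \(\dG\) we have \((\alpha\beta)\gamma=\alpha(\beta\gamma)\), by lifting the
horn formed by the triangles that define \(\alpha\beta\), \(\beta\gamma\) and
\((\alpha\beta)\gamma\).

An edge is \Def{vertical} if it lies over a degenerate edge. Unless a triangle
is specified, products with a vertical edge are taken over the degenerate
triangles \(g_{001}\) and \(g_{011}\). Degenerate edges are units for these
products. Unique division, together with associativity over degenerate
tetrahedra, now gives three definable families:
\begin{enumerate}
  \item For a vertex \(c\), the vertices and vertical edges over \(c\) form a
    groupoid \(\dE_c\).
  \item For an edge \(g:b\to c\), the edges over \(g\) form an
    \((\dE_b,\dE_c)\)-bi-torsor \(\dE_g\). The torsors involved are non-empty
    because edges lift.
  \item For a triangle \(\sigma\) as above, the product is an isomorphism of
    bi-torsors \(m_\sigma:\dE_f\ox\dE_g\to\dE_h\).
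\end{enumerate}

\begin{defn}\label{def:morphism}
  A \Def{morphism} \(\dK:\dE\to\dE'\) of principal fibrations consists of a
  definable family of \((\dE_c,\dE'_c)\)-bi-torsors \(\dK_c\), for
  \(c\in\dG_0\), and a definable family of isomorphisms
  \[
    t_g:\dK_b\ox\dE'_g\to\dE_g\ox\dK_c\qquad(g:b\to c\text{ in }\dG_1),
  \]
  such that for each triangle \(\sigma\), with edges \(f,g,h\),
  \begin{equation}\label{eq:coherence}
    t_h\circ(1\ox m'_\sigma)=
    (m_\sigma\ox1)\circ(1\ox t_g)\circ(t_f\ox1).
  \end{equation}
  An \Def{isomorphism} between two morphisms is a definable family of
  isomorphisms of bi-torsors that commutes with the maps \(t_g\).
\end{defn}

These are pseudo-natural transformations and modifications, and they form a
bi-category in the usual way. The composite \(\dK\ox\dL\) of
\(\dK:\dE\to\dE'\) and \(\dL:\dE'\to\dE''\) has bi-torsors
\(\dK_c\ox\dL_c\) and maps \((t^\dK_g\ox1)\circ(1\ox t^\dL_g)\). The identity
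of \(\dE\) has bi-torsors \(\dE_c\) and maps \(1\ox\alpha\mapsto\alpha\ox1\).

\subsection{Morphisms as torsors}
Let \(\dE,\dE'\) be principal fibrations. Their fibre product
\(\dP=\dE\times_\dG\dE'\) is a definable Kan complex, and we let \(\Pi\) be
its fundamental groupoid. Recall (\cite[\S1.2.3]{HTT}) that the objects of
\(\Pi\) are the vertices of \(\dP\), that its arrows are the classes of edges
under the equivalence relation ``some triangle has edges \(\xi,1,\eta\)'',
and that composition is given by the triangles of \(\dP\). Thus \(\Pi\) is
definable.

\begin{lemma}\label{lem:paths}
  Let \(\alpha:e\to d\) be an edge of \(\dE\). Every arrow
  \((e,e')\to(d,d')\) of \(\Pi\) has exactly one representative with first
  coordinate \(\alpha\). Moreover, for each vertex \(e\) over \(c\), the
  functor \((e,-):\dE'_c\to\Pi\) is an equivalence. The same holds with
  \(\dE\) and \(\dE'\) exchanged.
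\end{lemma}
\begin{proof}
  Fix a representative \((\beta,\beta')\). A homotopy from it to an edge with
  first coordinate \(\alpha\) consists of a triangle \(\tau\) of \(\dE\) with
  edges \(\beta,1_d,\alpha\), and a triangle of \(\dE'\) over \(p(\tau)\)
  whose first two edges are \(\beta',1_{d'}\). The first exists uniquely by
  (P2), and then the second exists uniquely by (P1).

  The case \(\alpha=1_e\) says that \((e,-)\) is fully faithful. Given any
  object \((d,d')\), choose an edge \(\alpha:e\to d\), and lift \(p(\alpha)\)
  to an edge of \(\dE'\) ending at \(d'\). This proves essential
  surjectivity.
\end{proof}

\begin{prop}\label{prp:torsors}
  Morphisms \(\dK:\dE\to\dE'\) correspond bijectively to definable right
  \(\Pi\)-torsors, with the same underlying sets \(\dK(e,e')\). The two
  structures are related by
  \begin{equation}\label{eq:action}
    t_g(k\ox\alpha')=\alpha\ox\bigl(k\cdot(\alpha,\alpha')\bigr),
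  \end{equation}
  where \(k\in\dK(e,e')\), and \((\alpha,\alpha')\) is an edge of \(\dP\)
  over \(g\) starting at \((e,e')\). Isomorphisms of morphisms correspond to
  equivariant maps.
\end{prop}
\begin{proof}
  Suppose first that~\eqref{eq:action} holds. The triangles of \(\dP\) over
  \(\sigma\) have edges of the form \((\alpha,\alpha')\), \((\beta,\beta')\),
  \((\alpha\beta,\alpha'\beta')\). Evaluate both sides
  of~\eqref{eq:coherence} at \(k\ox\alpha'\ox\beta'\), and cancel
  \(\alpha\beta\ox-\) using~\eqref{eq:cancel}. We find
  that~\eqref{eq:coherence} is equivalent to the identities
  \begin{equation}\label{eq:law}
    k\cdot(\alpha\beta,\alpha'\beta')=
    \bigl(k\cdot(\alpha,\alpha')\bigr)\cdot(\beta,\beta').
  \end{equation}

  Let \(\dK\) be a morphism. By~\eqref{eq:cancel},
  formula~\eqref{eq:action} defines a bijection
  \(\dK(e,e')\to\dK(d,d')\) for each edge \((e,e')\to(d,d')\), definably in
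  the edge. By~\eqref{eq:law}, a degenerate edge acts by an idempotent
  bijection, hence trivially, and we obtain an action of \(\Pi\). For
  vertical \(\alpha,\alpha'\) over \(c\) we have
  \(t_{1_c}(k\ox\alpha')=t_{1_c}(k\alpha'\ox1)=1\ox k\alpha'\), so that
  \begin{equation}\label{eq:vertical}
    k\cdot(\alpha,\alpha')=\alpha^{-1}k\alpha'.
  \end{equation}
  Choose a vertex \(e\) of \(\dE\), say over \(c\). The restriction of our
  action along the equivalence \((e,-):\dE'_c\to\Pi\) is the torsor
  \(\dK_c(e,-)\). Hence \(\dK\) is a \(\Pi\)-torsor.

  Conversely, let \(\dK\) be a definable \(\Pi\)-torsor.
  Formula~\eqref{eq:vertical} defines commuting actions of \(\dE_c\) and
  \(\dE'_c\), which give a bi-torsor \(\dK_c\) by Lemma~\ref{lem:paths}.
  Define \(t_g\) by~\eqref{eq:action}, using any lift \(\alpha\) of \(g\)
  starting at \(e\). For vertical edges \(\lambda,\lambda',\mu,\mu'\), the
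  action axiom gives
  \[
    k\cdot(\lambda\alpha\mu,\lambda'\alpha'\mu')=
    \mu^{-1}\bigl((\lambda^{-1}k\lambda')\cdot(\alpha,\alpha')\bigr)\mu'.
  \]
  Varying \(\mu\) alone shows that \(t_g\) is independent of the lift, and so
  definable uniformly in \(g\). Varying \(\lambda'\) shows that it is well
  defined on the tensor product. Varying \(\lambda\) and \(\mu'\) shows that
  it is equivariant, hence an isomorphism. Since~\eqref{eq:law} holds, we
  have a morphism.

  The two constructions are mutually inverse by~\eqref{eq:action}
  and~\eqref{eq:vertical}. By the same formulas, a map commutes with the
  bi-torsor actions and the \(t_g\) precisely when it is \(\Pi\)-equivariant.
\end{proof}

By~\eqref{eq:action}, the actions on a composite and on an identity morphism
satisfy
\begin{equation}\label{eq:diagonal}
  (k\ox l)\cdot(\alpha,\alpha'')=
  \bigl(k\cdot(\alpha,\alpha')\bigr)\ox\bigl(l\cdot(\alpha',\alpha'')\bigr),
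  \qquad 1\cdot(\alpha,\alpha)=1.
\end{equation}
We will not need the maps \(t_g\) again.

\begin{cor}\label{cor:pointed}
  Let \(\dE,\dE'\) be principal fibrations.
  \begin{enumerate}
    \item\label{it:exist} For each vertex \(z\) of \(\dE\times_\dG\dE'\),
      there is a morphism \(\dE\to\dE'\) with an element over \(z\). Both are
      definable from \(z\) and the parameters of the fibrations.
    \item\label{it:unique} If two morphisms \(\dK,\dL:\dE\to\dE'\) have
      elements \(k,l\) over the same vertex, exactly one isomorphism
      \(\dK\to\dL\) takes \(k\) to \(l\).
    \item\label{it:invert} Every morphism is invertible up to isomorphism.
  \end{enumerate}
\end{cor}
\begin{proof}
  For~\eqref{it:exist}, take the torsor \(\Pi(z,-)\) and its element \(1_z\).
  Part~\eqref{it:unique} is Lemma~\ref{lem:rigid}. For~\eqref{it:invert}, let
  \(\dK\) have an element over \((e,e')\), and take \(\dL:\dE'\to\dE\) with
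  an element over \((e',e)\). The two composites have elements over \((e,e)\)
  and \((e',e')\), so they are isomorphic to the identities
  by~\eqref{it:unique}.
\end{proof}

\subsection{The cover attached to a \texorpdfstring{\(2\)}{2}-groupoid}\label{ss:cover}
We recall the definitions of~\cite[\S3.1]{K}. Let \(\tT^*\) be an expansion of
\(\tT\), equipped with definable families of internal covers, of
interpretations between them, and of isomorphisms between those. These are
called \Def{admissible}, and their parameters range over sorts of \(\tT\).
Let \(\Hom(\tT_1,\tT_2)\) denote the ind-definable groupoid of stable
interpretations between two covers, over their common base (an interpretation
is \Def{stable} if it preserves the ind-definable sets of definable maps). An
interpretation \(x\) of \(\tT^*\) is \Def{\(2\)-stable} if the natural map
\begin{equation}\label{eq:stable}
  x(\Hom(\tT_1,\tT_2))\to\Hom(x(\tT_1),x(\tT_2))
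\end{equation}
is an equivalence for all admissible \(\tT_1,\tT_2\). The expansion is a
\Def{\(2\)-internal cover} if \(\tT\) is stably embedded in it, and it has a
\(2\)-stable interpretation over \(\tT\) in some \(\tT_A\). Kamensky also
states, and works with, an explicit form of the last condition: after adding
parameters, the admissible covers are coherently bi-interpretable with covers
coming from \(\tT\). We will verify both forms.

\begin{defn}[{\cite[Definition~3.3.1]{K}}]\label{def:tg}
  Let \(\dG\) be a \(2\)-groupoid definable in \(\tT\). The theory
  \(\tT_\dG\) expands \(\tT\) by a \(2\)-groupoid \(\dG^*\) with a named
  vertex \(*\), and an embedding of \(\dG\) as a full subcomplex. The axioms
  say that the embedding is a weak equivalence, and that
  \(\dG^*_0=\dG_0\cup\{*\}\).

  From now on, \(\dE\to\dG\) denotes the path fibration of \(*\). The
  admissible covers, interpretations and isomorphisms are those given by the
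  families \(\dE_c\), \(\dE_g\) and \(m_\sigma\), through
  Proposition~\ref{prp:dictionary}.
\end{defn}

We assume that \(\dG\) is non-empty, as otherwise \(\tT_\dG\) has no models.
Following~\cite{K}, for \(a\in\dG_0\) we let \(\w_a:\tT_\dG\to\tT_a\) be the
interpretation with \(\dG^*=\dG\) and \(*=a\). Thus \(\w_a(\dE)=\dE^a\).

\begin{remark}
  In~\cite{K}, the admissible data are packaged as groupoids
  \(\underline{\Hom}^L(*,\phi)\), for maps \(\phi:D^r\to\dG^*\). Here \(D^r\)
  is the nerve of the groupoid on \(\{0,\dots,r\}\) with a unique arrow
  between any two objects. When \(\phi\) lands in \(\dG\), this is the
  pullback of \(\dE\) along \(\phi\). Every simplex of the Kan complex
  \(\dG\) extends to such a \(\phi\), and for \(r=0,1,2\) one obtains the
  groupoid \(\dE_c\), the co-span whose arrows from \(\dE_b\) to \(\dE_c\)
  form \(\dE_g\), and the composition \(m_\sigma\). These are the data on
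  which morphisms are specified in~\cite[Example~3.3.8, Theorem~3.3.9]{K}.

  Other maps \(\phi\) give no new groupoids up to equivalence. Indeed,
  by~\S\ref{sss:local} with \(\dG^*\) as the base, each
  \(\underline{\Hom}^L(*,\phi)\) is equivalent to the fibre over \(\phi(0)\),
  and any edge \(*\to a\) makes the fibre over \(*\) equivalent to \(\dE_a\).
\end{remark}

\begin{prop}\label{prp:internal}
  Let \(M\) be a model of \(\tT\).
  \begin{enumerate}
    \item Each \(\w_a\) is \(2\)-stable.
    \item In every model of \(\tT_\dG\) there is an edge \(u\) from \(*\) to
      some \(a\in\dG_0\). For any such \(u\), there is a \(u\)-definable
      morphism \(\dE\to\w_a(\dE)\), that is, a coherent family of
      bi-interpretations of the admissible covers with covers coming from
      \(\tT\).
    \item\label{it:stable} For every interpretation \(x:\tT_\dG\to\tT_M\)
      over \(\tT\), the theory \(\tT\) is stably embedded in the complete
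      theory of \(x(M)\).
  \end{enumerate}
\end{prop}
\begin{proof}
  (1) For any model \(M'\) of \(\tT_a\), the structure \(\w_a(M')\) is just
  \(M'\), with the sets \(\dG_i\) repeated as new sorts. The two structures
  have the same definable sets, so~\eqref{eq:stable} is an isomorphism on
  \(M'\)-points.

  (2) The edge exists since \(\dG\to\dG^*\) is a weak equivalence. Apply
  Corollary~\ref{cor:pointed}\eqref{it:exist} to the vertex \((u,1_a)\) of
  \(\dE\times_\dG\dE^a\).

  (3) Let \(\varphi(v,w)\) be a formula of \(\tT_\dG\), with \(v\) in the
  sorts of \(\tT\). Let \(\psi(v,w')\) be its translation by \(x\), where the
  parameters from \(M\) have been included among the variables \(w'\). Then
  \(x(M)\) satisfies the sentence
  \begin{equation}\label{eq:embedded}
    \forall w\,\exists w'\,\forall v\,
    \bigl(\varphi(v,w)\leftrightarrow\psi(v,w')\bigr),
  \end{equation}
  and these sentences imply stable embeddedness.
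\end{proof}

Part~\eqref{it:stable} does not extend to arbitrary models of \(\tT_\dG\).

\begin{example}\label{exa:unstable}
  Let \(M\) be an algebraically closed field, let \(\dG_n=M^{n+1}\), and let
  \(S\subseteq M\) be infinite and co-infinite. Consider the directed graph
  on \(M\sqcup\{*\}\) with one edge for each ordered pair of vertices
  (including loops), and a second edge from \(*\) to each \(c\in S\). Let an
  \(n\)-simplex of \(\dG^*\) consist of vertices \(v_0,\dots,v_n\) and an
  edge \(v_i\to v_j\) for each \(i<j\). All horns and all boundaries can be
  filled, and a horn of dimension at least \(3\) already contains every edge
  of its filler. So \(\dG^*\), like \(\dG\), is a contractible
  \(2\)-groupoid. We obtain a model of \(\tT_\dG\) in which \(S\) is
  definable, although \(S\) is not definable in \(M\).
\end{example}

\begin{defn}[{\cite[Definition~3.3.3, \S3.3.6]{K}}]\label{def:i2}
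  For a model \(M\) of \(\tT\), an \(n\)-simplex of
  \(I^2(M)=I^2_{\tT_\dG/\tT}(M)\) consists of:
  \begin{enumerate}
    \item \(2\)-stable interpretations \(x_0,\dots,x_n:\tT_\dG\to\tT_M\) over
      \(\tT\).
    \item Morphisms \(\dK_{ij}:x_i(\dE)\to x_j(\dE)\) definable in \(M\), for
      \(i\le j\), where \(\dK_{ii}\) is the identity.
    \item Isomorphisms \(\theta_{ijk}:\dK_{ij}\ox\dK_{jk}\to\dK_{ik}\), for
      \(i\le j\le k\), which are the unit isomorphisms when \(i=j\) or
      \(j=k\), and which satisfy, for \(i\le j\le k\le l\),
      \begin{equation}\label{eq:tetra}
        \theta_{ikl}\circ(\theta_{ijk}\ox1)=
        \theta_{ijl}\circ(1\ox\theta_{jkl}).
      \end{equation}
  \end{enumerate}
  The structure maps are given by re-indexing.
\end{defn}

In the language of covers used in~\cite{K}, an edge from \(x\) to \(y\) is a
uniform family of bi-interpretations between the images of the admissible
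covers under \(x\) and \(y\). These commute with the admissible
interpretations up to given isomorphisms, which respect composition.
Proposition~\ref{prp:dictionary} turns this into
Definition~\ref{def:morphism}, the given isomorphisms being the \(t_g^{-1}\).
Equation~\eqref{eq:tetra} is the ``\(2\)-composition'' of~\cite{K}.

Thus \(I^2(M)\) is the Duskin nerve of a bi-category. Duskin (\cite{duskin})
proved that such a nerve is a \(2\)-groupoid whenever all \(2\)-morphisms are
invertible and all morphisms are invertible up to isomorphism. This applies
here by Corollary~\ref{cor:pointed}\eqref{it:invert}.

\subsection{Recovering the \texorpdfstring{\(2\)}{2}-groupoid}
A map of \(2\)-groupoids is a \Def{weak equivalence} if it induces bijections
on \(\pi_0\), and on \(\pi_1\) and \(\pi_2\) at every base point.

\begin{theorem}[Kamensky]\label{thm:main}
  Let \(\dG\) be a non-empty \(2\)-groupoid definable in \(\tT\). Then
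  \(\tT_\dG\) is a \(2\)-internal cover of \(\tT\), with stable embeddedness
  understood as in Proposition~\ref{prp:internal}\eqref{it:stable}. For every
  model \(M\) of \(\tT\), the assignment \(a\mapsto\w_a\) extends to a weak
  equivalence \(\w:\dG(M)\to I^2_{\tT_\dG/\tT}(M)\).
\end{theorem}
\begin{proof}
  The first assertion is Proposition~\ref{prp:internal}. For the second, we
  work in \(M\).

  \smallskip\noindent\textbf{Edges.}
  For an edge \(f:a\to b\), the pair \((f,1_b)\) is a vertex of
  \(\dE^a\times_\dG\dE^b\). Corollary~\ref{cor:pointed}\eqref{it:exist}
  provides a morphism \(\w_f:\dE^a\to\dE^b\) with an element
  \(k_f\in\w_f(f,1_b)\). When \(f\) is degenerate, we take instead the
  identity morphism and \(k_f=1\).

  \smallskip\noindent\textbf{Triangles.}
  Let \(\sigma\) have vertices \(a,b,c\) and edges \(f,g,h\). Then \(\sigma\)
  is an edge \(f\to h\) of \(\dE^a\), and \(\sigma_{112}=g_{001}\) is an edge
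  \(1_b\to g\) of \(\dE^b\), both over \(g\). We put
  \[
    [\sigma]=k_f\cdot(\sigma,\sigma_{112})\in\w_f(h,g),
  \]
  and let \(\w_\sigma:\w_f\ox\w_g\to\w_h\) be the unique isomorphism with
  \begin{equation}\label{eq:sigma}
    \w_\sigma([\sigma]\ox k_g)=k_h.
  \end{equation}
  Thus \(\sigma\mapsto\w_\sigma\) is the composite
  \begin{multline}\label{eq:bijection}
    \{\text{triangles with edges }f,g,h\}\longrightarrow\w_f(h,g)\\
    \longrightarrow(\w_f\ox\w_g)(h,1_c)\longrightarrow\Iso(\w_f\ox\w_g,\w_h).
  \end{multline}
  All three maps are bijections. For the first, this follows from
  Lemma~\ref{lem:paths} with the second coordinate fixed to be \(g_{001}\),
  because \(\w_f\) is a torsor. For the second it is~\eqref{eq:cancel}, and
  for the third it is Corollary~\ref{cor:pointed}\eqref{it:unique}.

  If \(\sigma=f_{011}\), the edge \((\sigma,\sigma_{112})\) is degenerate, so
  \([\sigma]=k_f\). If \(\sigma=g_{001}\), then
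  \([\sigma]=1\cdot(\sigma,\sigma)=1\). In both cases the unit isomorphism
  satisfies~\eqref{eq:sigma}, and so equals \(\w_\sigma\).

  \smallskip\noindent\textbf{Tetrahedra.}
  Let \(\tau\in\dG_3\), and abbreviate \(\tau_{ij\dots}\) to \(ij\dots\). The
  pair \((0123,1123)\) is a triangle of
  \(\dE^{\tau_0}\times_\dG\dE^{\tau_1}\), with edges \((012,112)\),
  \((023,123)\) and \((013,113)\). Acting on \(k_{01}\), we get
  \([012]\cdot(023,123)=[013]\). Now act by the edge \((023,223)\) on the
  equation \(\w_{012}([012]\ox k_{12})=k_{02}\). By~\eqref{eq:diagonal}, with
  middle edge \(123\), the result is
  \[
    \w_{012}([013]\ox[123])=[023].
  \]
  Together with~\eqref{eq:sigma}, this shows that both
  \(\w_{023}\circ(\w_{012}\ox1)\) and \(\w_{013}\circ(1\ox\w_{123})\) take
  \([013]\ox[123]\ox k_{23}\) to \(k_{03}\). They are therefore equal. This
  is~\eqref{eq:tetra}, so \(\w\) is a simplicial map.

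  \smallskip\noindent\textbf{Homotopy groups.}
  Let \(x\) be a vertex of \(I^2(M)\). Since \(M\) is a model, \(x(\dE)\) has
  a vertex \(e\) in \(M\), say over \(a\). The vertex \((e,1_a)\) of
  \(x(\dE)\times_\dG\dE^a\) gives an edge from \(x\) to \(\w_a\). Hence
  \(\w\) is surjective on \(\pi_0\).

  Let \(\dK:\dE^a\to\dE^b\) be a morphism. The torsor \(\dK_b(-,1_b)\) has an
  element, which lies over \((f,1_b)\) for some edge \(f:a\to b\). By
  Corollary~\ref{cor:pointed}\eqref{it:unique}, \(\dK\) is isomorphic, and so
  homotopic, to \(\w_f\). Hence \(\w\) is injective on \(\pi_0\) and
  surjective on \(\pi_1\).

  Finally, by~\eqref{eq:bijection}, \(\w\) is bijective on the triangles with
  any given boundary. A homotopy between loops \(f,h\) is a triangle with
  edges \(f,1,h\), so \(\w\) is injective on \(\pi_1\). In a \(2\)-groupoid,
  \(\pi_2\) is the set of triangles with edges \(1,1,1\), so \(\w\) is
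  bijective on \(\pi_2\).
\end{proof}

\begin{remark}\label{rmk:robust}
  The proof uses nothing about the vertices of \(I^2(M)\), except that they
  are interpretations over \(\tT\) and include the \(\w_a\). The weak
  equivalence therefore holds for any such class of interpretations. In
  particular, we may extend \(\tT_\dG\) by any axioms that hold in all the
  models \(\w_a(M)\). The sentences~\eqref{eq:embedded} obtained from
  \(\w_a\) do not depend on \(a\) or \(M\), so they are such axioms. Once
  they are added, \(\tT\) is stably embedded in every model, and the whole
  theorem holds with no proviso.
\end{remark}

\subsection{Questions}

\subsubsection{Stable completions}
In Example~\ref{exa:unstable}, the new structure on \(M\) comes from the
number of edges in each homotopy class. Is there a simple description of the
completions of \(\tT_\dG\) in which \(\tT\) is stably embedded?

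\subsubsection{Higher dimensions}
Over an \(n\)-groupoid, the fibre product of two path fibrations is an
\((n-1)\)-type. Can an analogue of Proposition~\ref{prp:torsors} serve as the
inductive step in the extension to \(n\)-groupoids proposed
in~\cite[\S3.4]{K}?

\end{document}
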